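\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bU}{\mathbf{U}}
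\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Silting complexes without a symmetrizer]{Realizing acyclic cluster fans by silting complexes without a symmetrizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Geiss, B.~Leclerc and J.~Schr\"oer attached to every acyclic skew-symmetrizable matrix an algebra whose tilting theory describes the corresponding cluster combinatorics. Cluster algebras exist more generally for acyclic sign-skew-symmetric matrices, by a theorem of M.~Huang and F.~Li. In this paper, we attach to every such $n\times n$ matrix a noetherian algebra with $n$ simple modules. We prove that its two-term silting complexes correspond exactly to the $g$-vector cones of the cluster algebra. It follows that every finite part of the cluster fan occurs in the $g$-fan of a finite dimensional algebra.
\end{abstract}
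\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} defined a cluster algebra for every integer matrix which remains sign-skew-symmetric under all mutations. For an acyclic skew-symmetric matrix, the clusters are described by the support tilting modules over a path algebra \cite{BMRRT,CK}. Hubery \cite{Hu} and Rupel \cite{Ru} extended this picture to acyclic skew-symmetrizable matrices by means of species. Geiss, Leclerc and Schr\"oer \cite{GLS1,GLS2} obtained it from quivers with relations over an arbitrary field. In the language of \cite{AIR}, each of these results gives one algebra with $n$ simple modules whose two-term silting complexes realize the $g$-vectors of all clusters. Each of them needs a symmetrizer, which records the dimensions of the rings placed at the vertices.

A symmetrizer does not exist in general once the underlying graph has a cycle. Berenstein, Fomin and Zelevinsky asked whether every acyclic sign-skew-symmetric matrix nevertheless defines a cluster algebra \cite[Problem 1.28]{BFZ}. Huang and Li \cite{HL} proved this by unfolding the matrix to a tree quiver, which is usually infinite. Cao, Huang and Li \cite{CHL} then categorified these cluster algebras by a $2$-Calabi--Yau category built from that quiver, together with an action of a group of automorphisms. As far as we know, two features of the symmetrizable theory have no counterpart so far:\\
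$\bullet$ The model is a single algebra with $n$ simple modules.\\
$\bullet$ \emph{Every} rigid object of the model comes from a cluster.

\begin{notation}
We fix an algebraically closed field $\Bbbk$.
\begin{enumerate}
\item Modules are finitely generated left modules. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$.
\item $\Hom$ between complexes of projective modules is taken in the homotopy category, unless we speak of chain maps.
\item We put $[x]_+:=\max(x,0)$.
\item $\TT_n$ is the $n$-regular tree with edges labelled by $1,\dots,n$ and with a base point $t_0$. The $g$-vectors at $t\in\TT_n$ are denoted by $\bg_{1;t},\dots,\bg_{n;t}$ (see Section 2).
\end{enumerate}
\end{notation}

We are thus led to the following question.

\begin{question}
Let $B$ be an acyclic sign-skew-symmetric $n\times n$ matrix. Is there an algebra with $n$ simple modules whose two-term silting complexes realize exactly the $g$-vector cones of $B$?
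\end{question}

We answer it affirmatively. The algebra $H(B)$ of Definition \ref{defH} has the relations of \cite{GLS1} between loops and arrows, but the nilpotency relations are dropped and the loops are completed. For skew-symmetrizable $B$ it is the order studied in \cite{GLS2}. In general it is not finite over its center (Example \ref{ex}).

\begin{theorem}\label{main}
Let $B$ be an acyclic sign-skew-symmetric $n\times n$ matrix and let $H=H(B)$. There are basic two-term silting complexes $T_t=T_{1;t}\oplus\dots\oplus T_{n;t}$ over $H$, indexed by $t\in\TT_n$, with the following properties.
\begin{enumerate}[{\rm(1)}]
\item $T_{t_0}=H$. Each $T_{i;t}$ has a local endomorphism ring and has class $\bg_{i;t}$. It is either a shifted projective module or a projective resolution of a rigid locally free module.
\item If $t$ and $t'$ are joined by an edge labelled $k$, then $T_t$ and $T_{t'}$ are the only two basic two-term silting complexes having $\bigoplus_{i\ne k}T_{i;t}$ as a direct summand.
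\item Every two-term presilting complex over $H$ is determined by its class and belongs to $\add T_t$ for some $t$. Every basic two-term silting complex is isomorphic to some $T_t$.
\end{enumerate}
\end{theorem}

Corollary \ref{cor} applies this to the problem of deciding which fans come from finite dimensional algebras (cf.\ \cite{AHIKM}). Our theorem concerns exchange matrices, $c$-vectors and $g$-vectors. In contrast to \cite{CHL}, we do not construct a cluster character.

As in \cite{HL}, we pass to an infinite tree. We use the universal cover of the valued graph of $B$, whose finite subtrees are symmetrizable and on which a free group acts. The proof does not depend on \cite{HL}, and it recovers total mutability and the sign-coherence of $c$-vectors along the way.

\section{Preliminaries}

\subsection{Exchange matrices and $g$-vectors}

An integer matrix $B=(b_{ij})_{1\le i,j\le n}$ is \emph{sign-skew-symmetric} if for all $i,j$ either $b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. Its quiver $Q$ has one arrow $i\to j$ whenever $b_{ij}>0$. We call $B$ \emph{acyclic} if $Q$ has no oriented cycles. The mutation $B'=\mu_k(B)$ is given by
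\begin{equation}\label{mutB}
b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+b_{ik}[\sigma b_{kj}]_++[-\sigma b_{ik}]_+b_{kj}&\text{otherwise,}\end{cases}
\end{equation}
where the result does not depend on the sign $\sigma=\pm1$.

Start at $t_0$ with $B$ and with $\bc_i=\bg_i=\mathbf e_i$, the unit vectors of $\Z^n$. Along an edge labelled $k$, mutate the matrix at $k$. Suppose that $\bc_k\neq0$ has all entries of one sign $\sigma$. Then the recursions of \cite{FZ4} for $c$-vectors and $g$-vectors read
\begin{equation}\label{mutcg}
\begin{aligned}
\bc'_k&=-\bc_k,&\bc'_j&=\bc_j+[\sigma b_{kj}]_+\bc_k&&(j\ne k),\\
\bg'_k&=-\bg_k+\sum_i[-\sigma b_{ik}]_+\bg_i,\quad&\bg'_j&=\bg_j&&(j\neq k).
\end{aligned}
\end{equation}
For acyclic $B$, all matrices so obtained are sign-skew-symmetric and the assumption on $\bc_k$ always holds (\cite{HL}; see also Lemma \ref{pattern}). We denote the data at $t\in\TT_n$ by $B_t$, $\bc_{i;t}$ and $\bg_{i;t}$. The \emph{cluster fan} of $B$ consists of the cones spanned by $\bg_{1;t},\dots,\bg_{n;t}$, for $t\in\TT_n$, and their faces.

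\subsection{Two-term silting complexes}

Let $A$ be a semiperfect $\Bbbk$-algebra with radical $J$ and $A/J\simeq\Bbbk^n$. We identify the Grothendieck group of projective modules with $\Z^n$.

\begin{definition}
Let $X=(X^{-1}\to X^0)$ be a complex of projective $A$-modules. Its \emph{class} is $[X]:=[X^0]-[X^{-1}]$. It is \emph{presilting} if $\Hom(X,X[1])=0$. It is \emph{silting} if moreover it generates the bounded homotopy category of projective modules as a thick subcategory.
\end{definition}

Every two-term complex is homotopy equivalent to a \emph{minimal} one, that is, one whose differential has entries in $J$.

\begin{theorem}[\cite{AIR,DK,DIJ}]\label{fd}
Let $A$ be finite dimensional and let $X$ be a minimal two-term presilting complex.
\begin{enumerate}[{\rm(1)}]
\item $X^{-1}$ and $X^0$ have no common nonzero direct summand.
\item The orbit of the differential of $X$ under $\Aut X^{-1}\times\Aut X^0$ is open and dense in $\Hom_A(X^{-1},X^0)$.
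\item $X$ is silting if and only if it has $n$ non-isomorphic indecomposable direct summands.
\end{enumerate}
The cones spanned by the classes of the indecomposable summands of such complexes form a fan, called the \emph{$g$-fan} of $A$.
\end{theorem}

\subsection{The algebra $H(B)$}

From now on $B$ is acyclic and sign-skew-symmetric.

\begin{definition}\label{defH}
Put $O_i:=\Bbbk[[\ep_i]]$. For an arrow $i\to j$ of $Q$, put $m:=\gcd(b_{ij},-b_{ji})$ and
\[M_{ij}:=\Bigl(\Bbbk[[\ep_i,\ep_j]]\big/\bigl(\ep_i^{-b_{ji}/m}-\ep_j^{b_{ij}/m}\bigr)\Bigr)^{\oplus m}.\]
This $O_i$-$O_j$-bimodule is free of rank $b_{ij}$ over $O_i$ and free of rank $-b_{ji}$ over $O_j$. Let $H=H(B)$ be the tensor algebra of $\bigoplus M_{ij}$ over $\prod O_i$. An $H$-module $L$ is \emph{locally free} if $e_iL$ is free over $O_i$ for every $i$.
\end{definition}

We have $H=\bigoplus_pM_p$, where $p$ runs over the finitely many paths of $Q$ and $M_p$ is the tensor product of the bimodules along $p$. Thus $H$ is finitely generated over $\prod O_i$ on both sides, and hence noetherian. Let $J$ be the ideal generated by the $\ep_i$ and the $M_{ij}$.

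If $p$ has length $s$, then $M_p$ is a finite direct sum of copies of a complete local noetherian commutative ring, with maximal ideal $\mathfrak m_p$ and residue field $\Bbbk$. The component of $J^N$ in $M_p$ is $\mathfrak m_p^{[N-s]_+}M_p$. Therefore $H_N:=H/J^N$ is finite dimensional and $H=\varprojlim H_N$. In particular $H$ is semiperfect with radical $J$. For a complex $X$ of projective $H$-modules, we put $X_N:=H_N\otimes_HX$.

\begin{lemma}\label{limit}
Let $X$ and $Y$ be minimal two-term complexes over $H$.
\begin{enumerate}[{\rm(1)}]
\item If $X$ is presilting, then so is every $X_N$.
\item If $X$ and $Y$ are presilting and $[X]=[Y]$, then $X\simeq Y$.
\item If $\End(X)$ is local, then $X_N$ is indecomposable for all large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $\Hom(X_N,X_N[1])$ is a quotient of $\Hom(X,X[1])$.

Let $C_N$ be the finite dimensional space of chain maps $X_N\to Y_N$. Then $C:=\varprojlim C_N$ is the space of chain maps $X\to Y$. By the Mittag-Leffler property, $C$ and $C_N$ have the same image in $C_1$ for all large $N$.

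(2) By Theorem \ref{fd}(1), $X$ and $Y$ have the same terms. By Theorem \ref{fd}(2), $C_N$ contains an isomorphism for every $N$. So some element of $C$ is invertible modulo $J$, and this element is invertible.

(3) Take $Y=X$. Null-homotopic maps vanish modulo $J$. Hence the image of $C$ in $C_1$ is a quotient of $\End(X)$, and so it is local. The kernel of $C_N\to C_1$ is nilpotent. Thus $C_N$ is local for large $N$.
\end{proof}

We need the following facts from the symmetrizable case.

\begin{theorem}[{\cite[Theorem 1.1 and Section 4]{GLS2}}]\label{GLS}
Suppose that $c_ib_{ij}=-c_jb_{ji}$ for positive integers $c_i$. Then $\ep:=\sum\ep_i^{c_i}$ is central in $H$, and $H$ is free of finite rank over $\Bbbk[[\ep]]$. The localization $\Lambda:=H[\ep^{-1}]$ is the tensor algebra of the bimodules $\Bbbk((\ep_i))\otimes_{O_i}M_{ij}$ over $\prod\Bbbk((\ep_i))$, and it is a finite dimensional hereditary $\Bbbk((\ep))$-algebra. Moreover the following hold.
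\begin{enumerate}[{\rm(1)}]
\item Indecomposable $H$-modules have local endomorphism rings. Locally free $H$-modules have projective dimension at most one.
\item $L\mapsto L[\ep^{-1}]$ is a bijection from the isomorphism classes of rigid locally free $H$-modules to those of rigid $\Lambda$-modules. This bijection and its inverse preserve indecomposability.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 4.1]{HR}}]\label{HR}
Let $X$ and $Y$ be indecomposable modules over a finite dimensional hereditary algebra with $\Ext^1(Y,X)=0$. Then every nonzero map $X\to Y$ is injective or surjective.
\end{theorem}

\begin{example}\label{ex}
The matrix
\[B=\begin{pmatrix}0&1&2\\-1&0&1\\-1&-1&0\end{pmatrix}\]
has no symmetrizer. The bimodules $M_{12}$, $M_{23}$, $M_{13}$ have generators $\alpha$, $\beta$, $\delta$ subject to
\[\ep_1\alpha=\alpha\ep_2,\qquad\ep_2\beta=\beta\ep_3,\qquad\ep_1\delta=\delta\ep_3^2.\]
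A central element has the form $z_1(\ep_1)+z_2(\ep_2)+z_3(\ep_3)$ with $z_1(x)=z_2(x)=z_3(x)=z_1(x^2)$. So the center of $H$ is $\Bbbk$. In particular, no element can play the role of $\ep$ in Theorem \ref{GLS}.
\end{example}

\section{Proof of Theorem \ref{main}}

We may assume that $Q$ is connected. Let $\pi:\wt Q\to Q$ be the universal cover. Then $\wt Q$ is an oriented tree on which the free group $G=\pi_1(Q)$ acts freely. Put $b_{uv}:=b_{\pi(u)\pi(v)}$ for adjacent vertices $u,v$ of $\wt Q$, and $b_{uv}:=0$ otherwise. Since $\wt Q$ is a tree, there are positive rational numbers $a_v$ with $a_ub_{uv}=-a_vb_{vu}$. They are unique up to a common factor. Hence $a_{\gamma v}=\chi(\gamma)a_v$ for a homomorphism $\chi:G\to\mathbb Q_{>0}$.

Pulling back the rings and bimodules to $\wt Q$, we get tensor algebras $\wt H$ and $\wt\Lambda$ without unit. They are built from the $\Bbbk[[\ep_v]]$ and from the $\Bbbk((\ep_v))$ respectively, and $G$ acts on both. Their restrictions $H_\Gamma$ and $\Lambda_\Gamma$ to a finite subtree $\Gamma$ are covered by Theorem \ref{GLS}, with $(c_v)$ a multiple of $(a_v)_{v\in\Gamma}$.

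Let $\cA$ be the category of $\wt\Lambda$-modules of finite length. It is the union of the categories $\operatorname{mod}\Lambda_\Gamma$. Paths in $\wt Q$ have length less than $n$, so the projective cover $P_v$ of each simple module $S_v$ lies in $\cA$. Thus $\cA$ is hereditary with enough projectives, and each object of $\cD:=\mathsf D^{\mathrm b}(\cA)$ is a direct sum of shifted modules. Objects have finite support and $G$ is torsion-free. So the following hold for $X,Y\in\cD$:\\
$\bullet$ $\Hom(X,\gamma Y[i])=0$ for all but finitely many pairs $(\gamma,i)\in G\times\Z$.\\
$\bullet$ $\Hom(X,Y)$ has finite length over $\End(X)$ and over $\End(Y)$.\\
$\bullet$ If $X\neq0$ and $\gamma X\simeq X$, then $\gamma=1$.

Define a bilinear form on $K_0(\cA)$ by $\langle S_v,S_v\rangle=a_v$, by $\langle S_v,S_u\rangle=-a_ub_{uv}$ if $b_{uv}>0$, and by zero on the remaining pairs of simple modules. On each $\operatorname{mod}\Lambda_\Gamma$ it is a positive multiple of the Euler form over $\Bbbk((\ep))$. We have $\langle\gamma x,\gamma y\rangle=\chi(\gamma)\langle x,y\rangle$. We also put
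\[\omega(x,y):=\langle x,y\rangle-\langle y,x\rangle.\]

\subsection{Reduction to perpendicular categories}

We call a full subcategory $\cW$ of $\cA$ \emph{admissible} if it satisfies the following conditions:\\
$\bullet$ It is closed under kernels, cokernels, extensions and the action of $G$.\\
$\bullet$ It has enough projective objects.\\
$\bullet$ It has finitely many $G$-orbits of simple objects.\\
The number of these orbits is the \emph{rank} of $\cW$. For instance, $\cA$ is admissible of rank $n$. In $\cW$, subobjects of projective objects are projective. Let $\cD(\cW)\subset\cD$ be the triangulated subcategory of complexes with cohomology in $\cW$.

An object $X\in\cD(\cW)$ is \emph{two-term} if $X\simeq M\oplus P[1]$ with $M,P\in\cW$ and $P$ projective in $\cW$. Equivalently,
\begin{equation}\label{twoterm}
\Hom(X,N[i])=0\quad\text{for all }N\in\cW\text{ and }i\notin\{0,1\}.
\end{equation}
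Two-term objects $U$ and $V$ are \emph{compatible} if $\Hom(U,\gamma V[1])=0=\Hom(V,\gamma U[1])$ for all $\gamma\in G$.

We define a simplicial complex $\Delta(\cW)$. Its vertices are the $G$-orbits of indecomposable two-term objects which are compatible with themselves. Its faces are the sets of pairwise compatible vertices. A representative of such an orbit is also called a vertex. Maximal faces are called \emph{clusters}.

\begin{lemma}\label{basic}
Let $\cW$ be admissible.
\begin{enumerate}[{\rm(1)}]
\item If $U$ is a vertex, then $\End(U)$ is a division ring, and $\Hom(U,\gamma U[i])=0$ unless $\gamma=1$ and $i=0$.
\item There are no extensions between simple objects of $\cW$ in the same orbit. Between two different orbits, extensions occur in at most one direction.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After a shift we may assume that $U$ is a module with $\Ext^1(U,\gamma U)=0$ for all $\gamma$. The modules $U$ and $\gamma U$ have the same length. By Theorem \ref{HR}, any nonzero map between them is an isomorphism.

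(2) If $\Ext^1(S,S')\ne0$, then the projective cover of $S'$ in $\cW$ is a summand of the radical of the projective cover of $S$. So it is strictly shorter, and length is invariant under $G$.
\end{proof}

In particular, an admissible category of rank one is semisimple. Its complex consists of two incompatible vertices $X$ and $X[1]$, where $X$ is simple.

For a face $F$ of $\Delta(\cW)$, we put
\[F^\perp:=\{M\in\cW\mid\Hom(\gamma U,M[i])=0\text{ for all }U\in F,\ \gamma\in G,\ i\in\Z\}.\]
The next lemma is an equivariant form of perpendicular calculus \cite{GL} and of silting reduction \cite{J,IY}.

\begin{lemma}\label{reduction}
Let $\cW$ be admissible of rank $m$ and let $U$ be a vertex.
\begin{enumerate}[{\rm(1)}]
\item $U^\perp$ is admissible of rank $m-1$. The inclusion $\cD(U^\perp)\subset\cD(\cW)$ has a left adjoint $\ell$, and $K_0(\cW)=\bigoplus_\gamma\Z[\gamma U]\oplus K_0(U^\perp)$.
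\item $\ell$ induces an isomorphism from the link of $U$ in $\Delta(\cW)$ onto $\Delta(U^\perp)$. For a vertex $V$ of the link, $\langle\ell V,\ell V\rangle=\langle V,V\rangle$.
\item Let $Y$ be a vertex of $\Delta(U^\perp)$. Its preimage $V$, called the \emph{lift} of $Y$, is given by a triangle
\[R[-1]\to V\to Y\to R,\qquad R=\bigoplus_{\gamma\in G,\ i\ge1}(\gamma U[i])^{\oplus r(\gamma,i)},\]
where $r(\gamma,i)$ is the dimension of $\Hom(Y,\gamma U[i])$ over $\End(\gamma U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\cA$ is hereditary, $U^\perp$ is closed under kernels, cokernels and extensions. By Lemma \ref{basic}(1), evaluation gives for each $X\in\cD(\cW)$ a triangle
\[LX\to X\to\ell X\to LX[1],\qquad LX:=\bigoplus_{\gamma,i}\Hom(\gamma U[i],X)\otimes_{\End(\gamma U)}\gamma U[i],\]
with $\ell X\in\cD(U^\perp)$. This yields the adjoint and the decomposition of $K_0(\cW)$. Taking $G$-coinvariants, we see that $U^\perp$ has $m-1$ orbits of simple objects.

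Let $P$ be projective in $\cW$. Then $\Hom(\ell P,N[i])=0$ for $N\in U^\perp$ and $i\ne0$, so $\ell P$ is a projective object of $U^\perp$. An epimorphism from $P$ to an object of $U^\perp$ factors through $\ell P$. So $U^\perp$ has enough projective objects.

(2) and (3). Let $V$ and $V'$ be two-term objects compatible with $U$. By \eqref{twoterm}, we have $\Hom(\gamma U,V[j])=0=\Hom(V',\gamma U[j])$ for all $j\ge1$. Hence $LV$ involves only shifts $\gamma U[i]$ with $i\ge0$, and $\Hom(V',LV[j])=0$ for $j\ge1$. It follows that the map
\begin{equation}\label{compare}
\Hom(V',V[j])\longrightarrow\Hom(V',\ell V[j])=\Hom(\ell V',\ell V[j])
\end{equation}
is surjective for $j=0$ and bijective for $j=1$. So $\ell$ preserves and reflects compatibility. Moreover $\ell V$ is two-term, by \eqref{twoterm} and adjunction.

Let $V$ be a vertex of the link. If $\ell V=0$, then $V\simeq\gamma U[i]$ with $i\geq0$. The case $i=0$ is excluded, and $i\geq1$ contradicts $\Hom(V,\gamma U[i])=0$. So $\ell V\ne0$. By \eqref{compare}, $\End(\ell V)$ is isomorphic to the division ring $\End(V)$. Thus $\ell V$ is a vertex and $\langle\ell V,\ell V\rangle=\langle V,V\rangle$. If $\ell V\simeq\ell V'$ for vertices $V,V'$ of the link, we lift this isomorphism and its inverse by \eqref{compare} and obtain $V\simeq V'$.

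Now let $Y$ be a vertex of $\Delta(U^\perp)$. Choosing bases, we get a map $Y\to R$ such that $\Hom(R,\gamma U[i])\to\Hom(Y,\gamma U[i])$ is bijective for all $\gamma$ and all $i\ge1$. Define $V$ by the triangle in (3). Then
\[\ell V=Y,\qquad\Hom(V,\gamma U[i])=0=\Hom(\gamma U,V[i])\quad(i\ge1).\]

We check \eqref{twoterm} for $V$. Let $N\in\cW$. The case $i<0$ holds because $V$ has no cohomology in positive degrees. Let $i\ge2$. The object $LN$ is a sum of objects $\gamma U$ and $\gamma U[-1]$, so $\Hom(V,LN[i])=0$. The object $\ell N$ has no cohomology in positive degrees, so $\Hom(V,\ell N[i])=\Hom(Y,\ell N[i])=0$. Hence $\Hom(V,N[i])=0$.

An indecomposable summand of $V$ killed by $\ell$ has the form $\gamma U[i]$, and the vanishing displayed above forces $i=0$. But every map $V\to\gamma U$ factors through $Y$, while $\Hom(\gamma U,Y)=0$. So there is no such summand, and $V$ is indecomposable. By \eqref{compare} it is a vertex of the link.
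\end{proof}

We iterate Lemma \ref{reduction}. If a face $F$ has $s$ vertices, then $F^\perp$ is admissible of rank $m-s$, and the left adjoint $\ell_F:\cD(\cW)\to\cD(F^\perp)$ identifies the link of $F$ with $\Delta(F^\perp)$. We obtain the following:\\
$\bullet$ Every cluster has $m$ vertices.\\
$\bullet$ The classes of all objects in these $m$ orbits form a $\Z$-basis of $K_0(\cW)$.\\
$\bullet$ Every face with $m-1$ vertices lies in exactly two clusters.\\
We say that these two clusters differ by an \emph{exchange}.

\subsection{Computing an exchange}

In this subsection we read off the exchange matrices from the skew form $\omega$. For path algebras this point of view is due to Speyer and Thomas \cite{ST}.

Let $\bU=(U_1,\dots,U_n)$ be representatives of the vertices of a cluster of $\Delta(\cA)$. Put $F_k:=\{U_i\mid i\ne k\}$ and $Y_k:=\ell_{F_k}U_k$. The category $F_k^\perp$ has rank one. So $Y_k$ is either $X_k$ or $X_k[1]$ for a simple object $X_k$ of $F_k^\perp$. We put $\sigma_k:=1$ in the first case and $\sigma_k:=-1$ in the second. Let $U_k'$ be the lift of the other one of the two objects $X_k$, $X_k[1]$. Let $\mu_k\bU$ be obtained by replacing $U_k$ with $U'_k$.

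For $u=(\gamma,i)\in G\times\{1,\dots,n\}$ we write
\[U_u:=\gamma U_i,\qquad c_u:=[\gamma Y_i],\qquad d_u:=\langle U_u,U_u\rangle>0.\]
We identify $i$ with $(1,i)$ and write $Gi$ for its orbit. By adjunction and Lemma \ref{reduction}(2),
\begin{equation}\label{dual}
\langle U_u,c_v\rangle=\delta_{uv}d_v .
\end{equation}
These equations determine $c_v$, because the $[U_u]$ form a basis and $\langle P_w,-\rangle$ is a positive multiple of the multiplicity of $S_w$. Put
\[\beta_{uv}:=\omega(c_u,c_v)/d_u.\]
Then $\beta_{\gamma u,\gamma v}=\beta_{uv}$ and $d_u\beta_{uv}=-d_v\beta_{vu}$. Each row and each column of $(\beta_{uv})$ has finitely many nonzero entries. By Lemma \ref{basic}(1), $\beta_{uv}=0$ if $u$ and $v$ lie in the same orbit.

\begin{lemma}\label{exchange}
For any $j$ and $k$, the numbers $\beta_{uk}$ with $u\in Gj$ are all nonnegative or all nonpositive. Moreover
\[[U_k]+[U'_k]=\sum_u[-\sigma_k\beta_{uk}]_+[U_u].\]
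\end{lemma}
\begin{proof}
By \eqref{dual}, the coefficient of $[U_u]$ on the left is $\langle U_k\oplus U'_k,c_u\rangle/d_u$. For $u\in Gk$ it vanishes by adjunction, since $[X_k]+[X_k[1]]=0$.

Let $j\ne k$ and $F:=F_j\cap F_k$. The category $\cR:=F^\perp$ has rank two. Put $X:=X_k$, and $Z_u:=\ell_FU_u$ for $u\in Gj$. Then $F_k^\perp$ is the perpendicular category of $Z_j$ in $\cR$. The objects $\ell_FU_k$ and $\ell_FU'_k$ are, in some order, the lifts of $X$ and $X[1]$ with respect to $Z_j$. We add the two triangles of Lemma \ref{reduction}(3). All terms cancel except those coming from $\Hom(X,Z_u)$, and we get
\[[\ell_FU_k]+[\ell_FU'_k]=\sum_{u\in Gj}r_u[Z_u],\qquad r_u:=\dim_{\End(Z_u)}\Hom(X,Z_u).\]
Since $Y_j\in\cD(\cR)$, adjunction shows that the coefficient we want is $r_u$.

By Lemma \ref{reduction}(1), $K_0(\cR)$ has a basis consisting of the $[Z_u]$ and the $[\gamma X]$. We have $\langle Z_u,\gamma X\rangle=0$. So \eqref{dual} shows that $c_u-[Z_u]$ is a combination of the $[\gamma X]$. As $\omega(X,\gamma X)=0$ and $[X]=\sigma_kc_k$, we obtain
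\[-\sigma_kd_u\beta_{uk}=\omega([X],c_u)=\omega(X,Z_u)=\langle X,Z_u\rangle.\]

It remains to show the following: if $\Hom(X,Z_u)\ne0$ for some $u\in Gj$, then $\Hom(X,Z_v[i])=0$ for all $v\in Gj$ and $i\ne0$. Indeed, in that case $\langle X,Z_v\rangle=d_vr_v$ for all $v\in Gj$. In the opposite case all $r_v$ vanish and all $\langle X,Z_v\rangle$ are nonpositive, because only odd $i$ contribute.

First suppose that $Z_j$ is a module, and let $f:X\to Z_u$ be nonzero. We have $\Ext^1(Z_u,X)=0$, so $f$ is injective or surjective by Theorem \ref{HR}. If $f$ is injective, then $\Ext^1(X,Z_v)$ is a quotient of $\Ext^1(Z_u,Z_v)=0$. If $f$ is surjective, then $\Ext^1(\gamma X,Z_u)$ is a quotient of $\Ext^1(\gamma X,X)=0$ for every $\gamma$. Translating by $G$ gives the claim.

Next suppose that $Z_j=P[1]$ with $P$ projective in $\cR$. The hypothesis says that $\Ext^1(X,\gamma P)\ne0$ for some $\gamma$. So the indecomposable object $X$ is not projective in $\cR$. Hence it has no nonzero map to any projective object of $\cR$, which is the claim.
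\end{proof}

Consider the two $G$-invariant homomorphisms $\bg,\bc:K_0(\cA)\to\Z^n$ given by $\bg[P_v]=\mathbf e_{\pi(v)}$ and $\bc[S_v]=\mathbf e_{\pi(v)}$. Define
\[B(\bU):=\Bigl(\sum_{u\in Gi}\beta_{uj}\Bigr)_{i,j},\qquad\bg_i(\bU):=\bg[U_i],\qquad\bc_i(\bU):=\bc(c_i).\]
Let $\bU_{t_0}$ consist of one projective module $P_v$ above each vertex of $Q$. Define $\bU_t$ for $t\in\TT_n$ by applying $\mu_k$ along the edges labelled $k$.

\begin{lemma}\label{pattern}
For every $t\in\TT_n$, the matrix $B(\bU_t)$ is sign-skew-symmetric, and $\bc_k(\bU_t)$ is nonzero with all entries of sign $\sigma_k$. Moreover
\[B(\bU_t)=B_t,\qquad\bc_i(\bU_t)=\bc_{i;t},\qquad\bg_i(\bU_t)=\bg_{i;t}.\]
\end{lemma}
\begin{proof}
Sign-skew-symmetry follows from the first part of Lemma \ref{exchange} and from $d_u\beta_{uv}=-d_v\beta_{vu}$. The statement on signs follows from $c_k=\sigma_k[X_k]$. For $\bU_{t_0}$ we have $c_v=[S_v]$ and $\beta_{uv}=b_{uv}$, so the equalities hold at $t_0$.

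Now apply $\mu_k$ to $\bU$ and put $\sigma:=\sigma_k$. The numbers $d_u$ do not change, by Lemma \ref{reduction}(2). Using Lemma \ref{exchange} and all its translates, we solve \eqref{dual} for $\mu_k\bU$ and find
\[c'_v=-c_v\quad(v\in Gk),\qquad c'_u=c_u+\sum_{v\in Gk}[\sigma\beta_{vu}]_+c_v\quad(u\notin Gk).\]
Recall that $\omega$ vanishes on the span of the $c_v$ with $v\in Gk$. Hence $\beta'_{uw}=-\beta_{uw}$ if $u$ or $w$ lies in $Gk$, and otherwise
\[\beta'_{uw}=\beta_{uw}+\sum_{v\in Gk}\bigl(\beta_{uv}[\sigma\beta_{vw}]_++[-\sigma\beta_{uv}]_+\beta_{vw}\bigr).\]
By the first part of Lemma \ref{exchange}, summation over an orbit commutes with $[\ \cdot\ ]_+$. So these formulas and the second part of Lemma \ref{exchange} sum to \eqref{mutB} and \eqref{mutcg}. The lemma follows by induction on the distance from $t_0$.
\end{proof}

\subsection{Reaching every cluster}

For hereditary artin algebras, the connectedness proved below is due to Hubery \cite{Hu}. We follow his plan of descending through rank two. A module $U\in\cW$ is called \emph{sincere} in $\cW$ if its composition factors in $\cW$ meet every orbit of simple objects. A vertex $U\in\cW$ is sincere if and only if it is compatible with no vertex of the form $P[1]$.

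\begin{lemma}\label{sincere}
Let $U\in\cW$ be a sincere vertex. Let $P$ be an indecomposable projective object of $U^\perp$ and let $C$ be the lift of $P[1]$. Then $P$ is compatible with $U$, and $C$ is a module. There is an exact sequence
\[0\to P\to U^0\to C\to0\]
in which $U^0$ is a direct sum of translates of $U$. Moreover $U\in C^\perp$.
\end{lemma}
\begin{proof}
Since $U$ is sincere, $C$ is a module. In Lemma \ref{reduction}(3) we have $R=U^0[1]\oplus U^1[2]$, where $U^1$ comes from the spaces $\Ext^1(P,\gamma U)$. The cohomology sequence embeds $U^1$ into $H^{-1}(C)=0$. So $P$ is compatible with $U$, and we get the exact sequence.

A nonzero map $C\to\gamma U$ would give a nonzero map $U^0\to\gamma U$. This map is a split epimorphism by Lemma \ref{basic}(1). Then $C\simeq\gamma U$, which is false. Hence $U\in C^\perp$.
\end{proof}

\begin{lemma}\label{ranktwo}
Let $\cR$ be admissible of rank two and let $U\in\cR$ be a vertex. Then $U$ is joined to a simple object of $\cR$ by a path in $\Delta(\cR)$ all of whose vertices are modules.
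\end{lemma}
\begin{proof}
By Lemma \ref{basic}(2), an indecomposable object of $\cR$ which is not sincere is simple. Suppose that the assertion fails. Applying Lemma \ref{sincere} repeatedly in both directions, we obtain sincere vertices $V_s\in\cR$, for $s\in\Z$, with $V_0=U$ and $V_{s-1}\in V_s^\perp$.

Define a bilinear form on $K_0(\cR)$ by
\[E(x,y):=\sum_{\gamma\in G}\chi(\gamma)^{-1/2}\langle x,\gamma y\rangle .\]
Replacing $x$ by $\gamma x$, or $y$ by $\gamma y$, multiplies $E(x,y)$ by $\chi(\gamma)^{1/2}$. Choose representatives $L_1,L_2$ of the two orbits of simple objects such that $\Ext^1(L_2,\gamma L_1)=0$ for all $\gamma$. Define $w=(w_1,w_2):K_0(\cR)\to\R^2$ by
\[w[\gamma L_i]:=\bigl(\chi(\gamma)\langle L_i,L_i\rangle\bigr)^{1/2}\mathbf e_i.\]
By Lemma \ref{basic}(2), there is a real number $a\ge0$ such that
\[E(x,y)=w_1(x)w_1(y)+w_2(x)w_2(y)-a\,w_1(x)w_2(y).\]

Put $z_s:=w_1(V_s)/w_2(V_s)>0$. From $E(V_s,V_{s-1})=0$ and $E(V_s,V_s)=\langle V_s,V_s\rangle>0$ we get
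\[z_{s-1}=a-1/z_s,\qquad z_s^2-az_s+1>0 .\]
Hence $1/a<z_s<a$ and $z_{s-1}<z_s$ for all $s$. The limits of $z_s$ for $s\to\pm\infty$ are therefore two roots of $z^2-az+1$, and $z_0$ lies strictly between them. This contradicts $z_0^2-az_0+1>0$.
\end{proof}

\begin{lemma}\label{connected}
Let $\cW$ be admissible. Then any two clusters of $\Delta(\cW)$ are connected by a sequence of exchanges. In particular, every cluster of $\Delta(\cA)$ is represented by some $\bU_t$.
\end{lemma}
\begin{proof}
We use induction on the rank $m$. The case $m\le1$ is clear, so let $m\ge2$. By Lemma \ref{reduction}, two clusters with a common vertex are connected by exchanges. So it suffices to show that the one-skeleton of $\Delta(\cW)$ is connected. The shifted projective objects form a face, and every non-sincere vertex in $\cW$ is adjacent to one of them. By induction on length, it remains to join each sincere vertex $U\in\cW$ to a shorter module.

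Let $P_1',\dots,P'_{m-1}$ represent the orbits of indecomposable projective objects of $U^\perp$. We can choose $P'_1$ to be simple in $U^\perp$. Then $\Hom(P'_j,\gamma P'_1)=0$ for $j\ne1$. Let $C_j$ be the lift of $P_j'[1]$. By Lemma \ref{sincere}, the $C_j$ are modules with $\Hom(C_j,\gamma U)=0$. We apply $\Hom(C_j,-)$ to the translates of the triangle $U^0\to C_1\to P'_1[1]$. This embeds $\Hom(C_j,\gamma C_1)$ into $\Hom(P'_j,\gamma P'_1)$, which is zero for $j\ne1$.

Therefore $\cR:=\{C_2,\dots,C_{m-1}\}^\perp$ is admissible of rank two and contains $U$ and $C_1$. The indecomposable object $C_1$ is a quotient of $U^0$ and is not a translate of $U$. So $U$ is not simple in $\cR$, and hence it is sincere in $\cR$. By Lemma \ref{ranktwo}, $U$ is joined to a simple object $L$ of $\cR$ by a path of modules. This is also a path in $\Delta(\cW)$. Some translate of $L$ is a proper subquotient of $U$, so $L$ is shorter than $U$.
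\end{proof}

\subsection{Returning to $H$}

Let $\pi_*$ be the push-down functor from projective $\wt H$-modules to projective $H$-modules. It sends $\wt He_v$ to $He_{\pi(v)}$. Paths of $Q$ lift uniquely once an end point is chosen. Hence for bounded complexes $X$ and $Y$ of projective $\wt H$-modules we have
\begin{equation}\label{cover}
\Hom(\pi_*X,\pi_*Y[i])=\bigoplus_{\gamma\in G}\Hom(X,\gamma Y[i]).
\end{equation}
The same formula holds modulo $J^N$, and for any Galois covering between quotients of $\wt Q$. Since subtrees are convex, each summand on the right can be computed over $H_\Gamma$ for a large finite subtree $\Gamma$.

Let $U$ be a vertex of $\Delta(\cA)$. If $U=P_v[1]$, put $T(U):=He_{\pi(v)}[1]$. If $U$ is a module, Theorem \ref{GLS}(2) gives a unique rigid locally free module $\widehat U$ whose localization is $U$. It does not depend on the choice of the subtree containing the support of $U$. Let $T(U)$ be the push-down of the minimal projective resolution of $\widehat U$ over $\wt H$, which has two terms. In both cases $T(U)$ depends only on the orbit of $U$, and $[T(U)]=\bg[U]$.

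\begin{lemma}\label{pushdown}
Let $U$ and $V$ be vertices of $\Delta(\cA)$.
\begin{enumerate}[{\rm(1)}]
\item If $U$ and $V$ are compatible, then $T(U)\oplus T(V)$ is presilting.
\item $\End(T(U))$ is local, and $\Hom(H,T(U))$ is finitely generated over it.
\item If $T(U)\simeq T(V)$, then $U$ and $V$ lie in the same orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ and $V$ be modules and let $\gamma\in G$. Then $U\oplus\gamma V$ is rigid. By Theorem \ref{GLS}(2), it is the localization of a rigid locally free module, and this module must be $\widehat U\oplus\gamma\widehat V$. If instead $V=P_v[1]$, then $U$ vanishes at all translates of $v$, and so does $\widehat U$. The case of two shifted projective modules is trivial. Now apply \eqref{cover}, also with $V=U$.

(2) This is clear for $U=P_v[1]$, so let $U$ be a module. The space $\Hom(\widehat U,\gamma\widehat U)$ embeds into $\Hom(U,\gamma U)$, which vanishes for $\gamma\ne1$. So \eqref{cover} gives $\End(T(U))=\End(\widehat U)$, and this ring is local. It contains the ring $\Bbbk[[\ep]]$ attached to a subtree containing the support of $U$. The space $\Hom(H,T(U))=\widehat U$ is finitely generated over $\Bbbk[[\ep]]$.

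(3) We may assume that $U$ and $V$ are modules. Decompose an isomorphism and its inverse by \eqref{cover}. Then the identity of $\widehat U$ is a sum of maps of the form $\widehat U\to\gamma\widehat V\to\widehat U$. One of them is invertible, so $U\simeq\gamma V$.
\end{proof}

The next lemma uses the method of iterated torus actions from \cite{W}. For rigid modules over finite dimensional algebras, a statement of the same kind appears in \cite{PPW}.

\begin{lemma}\label{lifting}
Every two-term presilting complex $X$ over $H$ is isomorphic to $\pi_*\wt X$ for a two-term complex $\wt X$ of projective $\wt H$-modules.
\end{lemma}
\begin{proof}
We may assume that $X$ is minimal. Let $r$ be the number of indecomposable summands of $X^{-1}\oplus X^0$. Fix a finite subtree of $\wt Q$ which meets every orbit of vertices, and let $\Gamma_0$ be its neighbourhood of radius $rn$. We first show that, for every $N$, the complex $X_N$ lifts to a complex on $\wt Q$ whose terms are sums of projective modules at vertices of $\Gamma_0$.

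Let $G'$ be a normal subgroup of $G$. Suppose that $X_N$ lifts to a complex $X'$ on $\wt Q/G'$. Then $X'$ is presilting, by Lemma \ref{limit}(1) and \eqref{cover}. Fix decompositions of its terms into indecomposable modules. Let $\Xi$ be the graph whose vertices are these $r$ summands and which has one edge for each nonzero component of the differential along a path $p$ of $\wt Q/G'$. There is a natural map from $\Xi$ to $\wt Q/G'$, sending this edge to $p$.

Only finitely many arrows of $\wt Q/G'$ lie on paths between the vertices occurring in $X'$. Let $\Theta$ be the torus which rescales the bimodules at these arrows independently. Put $\mathbf L:=\Aut X'^{-1}\times\Aut X'^0$. The algebraic group $\mathbf L\rtimes\Theta$ acts on $\Hom(X'^{-1},X'^0)$. The open $\mathbf L$-orbit of Theorem \ref{fd}(2) is unique, so it is stable under $\Theta$. Hence the stabilizer of the differential maps onto $\Theta$, and so does a maximal torus $\Theta_1$ of this stabilizer.

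Replacing $X'$ by an isomorphic complex, we may assume that $\Theta_1\subset\mathbf D\times\Theta$, where $\mathbf D$ is the diagonal torus of $\mathbf L$. Let $(\lambda,\theta)\in\Theta_1$. An edge of $\Xi$ from $x$ to $y$ along $p$ gives the equation $\lambda_y\lambda_x^{-1}\theta^p=1$. Multiplying these equations along a closed walk of $\Xi$, we get $\theta^z=1$, where $z$ is the $1$-cycle which the walk traces in $\wt Q/G'$. Since $\theta$ is arbitrary, $z=0$. So the map from $\Xi$ lifts to the maximal abelian cover $\wt Q/[G',G']$, and therefore $X'$ lifts to this cover as well.

By induction, $X_N$ lifts to $\wt Q/G^{(s)}$ for every term $G^{(s)}$ of the derived series of $G$. These subgroups have trivial intersection. So for large $s$, every closed walk of length at most $rn$ in $\wt Q/G^{(s)}$ lifts to a closed walk in $\wt Q$. Each simple cycle of $\Xi$ traces such a walk. Hence $\Xi$ and the complex lift to $\wt Q$. Translating each connected component of $\Xi$ separately, we move all its vertices into $\Gamma_0$. This proves the first assertion.

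Only finitely many translates $\gamma\Gamma_0$ are joined to $\Gamma_0$ by a path, possibly trivial. Let $\Gamma$ be a finite subtree containing all of them, and let $\ep$ be the central element of $H_\Gamma$. Choose $N$ so that the $N$-th power of the radical of $H_\Gamma$ lies in $\ep H_\Gamma$. Take a lift of $X_N$ as above. Lifting its differential arbitrarily, we get a minimal complex $\wt X$ over $\wt H$.

For the finitely many $\gamma$ just considered, $\Hom(\wt X,\gamma\wt X[1])$ is a finitely generated $\Bbbk[[\ep]]$-module. Its reduction modulo $\ep$ is a quotient of the corresponding space modulo $J^N$, and that space is a summand of $\Hom(X_N,X_N[1])=0$. So it vanishes by Nakayama's lemma. For the other $\gamma$ it vanishes trivially. By \eqref{cover}, $\pi_*\wt X$ is presilting. It has the same class as $X$, so $\pi_*\wt X\simeq X$ by Lemma \ref{limit}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
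Write $\bU_t=(U_{1;t},\dots,U_{n;t})$ and put $T_{i;t}:=T(U_{i;t})$. By Lemmas \ref{pattern} and \ref{pushdown}, $T_t$ is a basic presilting complex with the properties in (1).

Let $X$ be any two-term presilting complex over $H$. Write $X\simeq\pi_*\wt X$ as in Lemma \ref{lifting}. By \eqref{cover}, $\Hom(\wt X,\gamma\wt X[1])=0$ for all $\gamma$. Localization preserves this vanishing. So $\wt\Lambda\otimes_{\wt H}\wt X$ is a two-term object of $\cD$ which is compatible with itself. Its indecomposable summands $V_1,\dots,V_s$, listed with multiplicity, are pairwise compatible vertices. The complex $\bigoplus_jT(V_j)$ is presilting and has the same class as $X$. Therefore
\[X\simeq\bigoplus_jT(V_j)\]
by Lemma \ref{limit}(2). Together with Lemma \ref{pushdown}, this shows that $U\mapsto T(U)$ induces a bijection between the faces of $\Delta(\cA)$ and the basic two-term presilting complexes over $H$. By Lemma \ref{connected}, $X\in\add T_t$ for some $t$.

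Next we show that $T_t$ is silting. By Lemma \ref{pushdown}(2), there is a left $\add T_t$-approximation $H\to T^0$. Complete it to a triangle $H\to T^0\to T^1\to H[1]$. Then $T^1$ is a two-term complex. The approximation property gives $\Hom(T^1,T_t[1])=0$. For a two-term complex $W$ we have $\Hom(W,H[2])=0$, so $\Hom(W,T^1[1])$ is a quotient of $\Hom(W,T^0[1])$. Taking $W=T_t$ and $W=T^1$, we see that $T_t\oplus T^1$ is presilting. Since $\bU_t$ is a maximal face, $T^1\in\add T_t$. Thus $T_t$ generates $H$.

Conversely, the classes of the summands of a silting complex generate $\Z^n$. So a basic two-term silting complex has at least $n$ summands and corresponds to a cluster. This proves (3). Finally, (2) holds because a face with $n-1$ vertices lies in exactly two clusters.
\end{proof}

A rigid locally free $H$-module has a two-term presilting resolution. So Theorem \ref{main} also classifies these modules. Combining the theorem with Lemma \ref{limit} and Theorem \ref{fd}(3), we arrive at the following.

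\begin{corollary}\label{cor}
Let $B$ be an acyclic sign-skew-symmetric matrix.
\begin{enumerate}[{\rm(1)}]
\item Taking the class of a projective resolution gives a bijection from the isomorphism classes of indecomposable rigid locally free $H(B)$-modules to the $g$-vectors of $B$ other than $-\mathbf e_1,\dots,-\mathbf e_n$.
\item Given finitely many maximal cones of the cluster fan of $B$, all of them are maximal cones of the $g$-fan of the finite dimensional algebra $H(B)/J^N$ for every sufficiently large $N$.
\end{enumerate}
\end{corollary}

\end{document}
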